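\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Framed sheaves and curve-counting invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\RH}{\operatorname{H}}
\newcommand{\semi}{\operatorname{SS}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
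\newcommand{\St}{\operatorname{St}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\begin{abstract}
We give a short proof of Bridgeland's theorem on the DT/PT correspondence and the rationality of curve-counting series for Calabi-Yau threefolds. Earlier proofs quote Joyce's no-pole theorem. Here it is deduced, by a brief induction, from the fact that a stable framed sheaf has no automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Br1}. That theorem compares two ways of counting curves on a Calabi-Yau threefold, and shows that the resulting series are rational functions.

Let $M$ be a smooth complex projective threefold with $\omega_M\cong\OO_M$ and $H^1(M,\OO_M)=0$, and write $N_1(M)$ for its group of numerical curve classes. By the class of a sheaf $E$ of dimension $\leq 1$ we mean
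\[(\ch_2(E),\ch_3(E))=(\beta,n)\in N_1(M)\oplus\Z,\]
so that $n=\chi(E)$. There are two projective fine moduli schemes of pairs $(E,s)$, with $E$ of class $(\beta,n)$ and $s\colon\OO_M\to E$ a section. In the Hilbert scheme $\Hilb_M(\beta,n)$ the section is surjective. In the scheme $\Hilb^\sharp_M(\beta,n)$ of stable pairs \cite{PT1}, the sheaf $E$ has no nonzero subsheaf of dimension $0$, and $\coker(s)$ has finite support.

Each of these schemes carries a symmetric obstruction theory. The degrees of the virtual classes are the invariants $\DT(\beta,n)$ and $\PT(\beta,n)$, and they are collected in Laurent series
\[\DT_\beta(q)=\sum_n\DT(\beta,n)q^n,\qquad \PT_\beta(q)=\sum_n\PT(\beta,n)q^n.\]
The only stable pair with $\beta=0$ is the zero pair, so $\PT_0(q)=1$. We shall prove the following statement.

\begin{thm}[Bridgeland]
\label{main}
For every $\beta\in N_1(M)$,
\begin{itemize}
\item[(a)] one has $\DT_\beta(q)/\DT_0(q)=\PT_\beta(q)$;
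\item[(b)] this series is the Laurent expansion at $q=0$ of a rational function which is unchanged by $q\mapsto q^{-1}$.
\end{itemize}
\end{thm}

Part (a) was predicted in \cite{PT1} and part (b) in \cite{MNOP}. Toda \cite{To1,To2} proved the analogue for unweighted Euler characteristics; see also Stoppa and Thomas \cite{ST}. Theorem \ref{main} itself was established in \cite{Br1}, and later by wall-crossing in the derived category \cite{To3,BCR}. Wall-crossing with virtual classes has since given related results in equivariant and non-Calabi-Yau settings \cite{KLT,AJ}.

Besides Behrend's formula for virtual counts, the proofs in \cite{Br1,To3,BCR} have two substantial inputs. One is a pair of identities for Behrend functions, due in the case of sheaves to Joyce and Song \cite{JS}. The other is Joyce's no-pole theorem \cite[Theorem 8.7]{Jo2}, which rests on his theory of virtual indecomposables. Bridgeland asked for a more accessible proof of the latter \cite[Section 6.3]{Br1}. Conceptual treatments have been given by Behrend and Ronagh \cite{BR} and by Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK}, each as part of an extensive general theory.

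We keep Bridgeland's plan of working in the Hall algebra of sheaves of dimension $\leq 1$, and replace the three difficult steps of his argument.

\smallskip
\noindent(1) \emph{The no-pole theorem is proved in a page} (Section \ref{poles}). Let $e^\epsilon$ be the class of the stack of semistable sheaves of a given slope. The stable framed sheaves have class $\tau(e^\epsilon)*e^{-\epsilon}$, where $\tau$ multiplies the part of weight $k$ by $\LL^k$. The weight $k$ part of this expression is $(\LL^k-1)\epsilon_k$ plus terms built from lower weights. As the framed objects have no automorphisms, induction shows that $\epsilon_k$ has at worst a simple pole at $\LL=1$.

\smallskip
\noindent(2) \emph{The Behrend functions of pairs and of sheaves are compared by one \v{C}ech computation} (Section \ref{behrend}). The obstruction to deforming a section is absorbed by an infinitesimal line bundle.

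\smallskip
\noindent(3) \emph{The symmetry comes from a single finite identity} (Section \ref{rational}). We bound the degree at the outset and then fix one cut-off for slopes. This removes the infinite-type Hall algebra, and the limiting argument for which the correction in \cite[Section 7.4]{Br1} was needed.

\smallskip
The framing identity behind (1) is due, for quivers, to Engel and Reineke \cite[Lemma 5.1]{ER}, and the framed sheaves are the pairs of \cite[Section 5.4]{JS}. The closest precedent for (1) is Reineke's use of this identity to show that certain conjugations of a quantum torus have a classical limit \cite{Re2}. The point added here is that the identity controls the logarithm in the Hall algebra itself, before any integration. The identity in (2) is \cite[Theorem 3.1]{Br1}, and the idea of approaching it by twisting with line bundles goes back to Pandharipande and Thomas \cite{PT2}. The product formula proved in (3) is Toda's \cite{To2}, and our self-dual element is a variant of one in \cite[Section 7.2]{Br1}.

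We use no result of \cite{Br1}. We do quote Behrend's theorem and the Joyce-Song identities for sheaves, which are stated in Section \ref{inputs}. Their only role is to handle the weights: with the constant function $1$ in place of the Behrend function, the argument proves the unweighted theorem without them and without Section \ref{behrend}. The remaining citations are to foundational results.

\smallskip
\noindent{\bf Notation.} Sheaves are coherent. Stacks are algebraic, locally of finite type over $\C$, and have affine stabilizers. We write $\CC$ both for the category of sheaves on $M$ of dimension $\leq 1$ and for its moduli stack. The open substack $\Q\subset\CC$ consists of sheaves with no nonzero subsheaf of dimension $0$. We put $h^i(E)=\dim H^i(M,E)$.

\section{Preliminaries}

This section fixes two constants $d_0$ and $a$, and records what we need about duality and Behrend functions.

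\subsection{Slopes}

Choose a very ample line bundle $\OO_M(1)$, and let $d(\beta)$ be the degree of a curve class $\beta$. There are finitely many effective classes of bounded degree \cite[Cor.~1.19]{KM}. Theorem \ref{main} concerns one class at a time, so we fix an integer $d_0\geq 1$ and prove it for effective classes of degree $\leq d_0$.

A nonzero sheaf of class $(\beta,n)$ has slope $\mu=n/d(\beta)$, interpreted as $\infty$ when $\beta=0$. It is semistable if no nonzero subsheaf has larger slope. The following facts are standard \cite[Chapters 1--3]{HL}. Every sheaf in $\CC$ has a unique Harder-Narasimhan filtration, whose type is constructible in families. The semistable sheaves of a given class form a stack of finite type. The semistable sheaves of slope $\mu$, together with $0$, form an abelian subcategory $\semi(\mu)\subset\CC$ of finite length, which is closed under extensions.

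For an interval $J\subset(-\infty,\infty]$, let $\semi(J)$ consist of the sheaves all of whose Harder-Narasimhan slopes lie in $J$. It is closed under extensions. The category $\semi([b,\infty])$ is closed under quotients, and its intersection with $\Q$ is $\semi([b,\infty))$. If $J$ is bounded below, a given class admits only finitely many Harder-Narasimhan types with slopes in $J$. So the part of $\semi(J)$ of each class is of finite type.

\begin{lemma}
\label{bound}
There is an integer $a\geq 1$ such that, for all $E\in\CC$ of degree $\leq d_0$,
\begin{itemize}
\item[(a)] if $E\in\semi((a,\infty])$ then $H^1(M,E)=0$;
\item[(b)] if $E$ has a section whose cokernel has finite support, then $\chi(E)\geq -a$ and $E\in\semi([-a,\infty])$.
\end{itemize}
\end{lemma}

\begin{proof}
The semistable sheaves $F$ of degree $\leq d_0$ and slope in $(0,1]$ form a bounded family. So for large $a$ we have $H^1(M,F(k))=0$ for all such $F$ and all $k\geq a$. Every Harder-Narasimhan factor of the sheaf in (a) is either one of these $F(k)$ or has dimension $0$. This proves (a).

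If $\Hilb_M(\beta,n)$ is non-empty and $n<0$, then adding $-n$ isolated points shows that $\dim\Hilb_M(\beta,0)\geq -3n$. So for large $a$, every subscheme $Z$ of dimension $\leq 1$ and degree $\leq d_0$ has $\chi(\OO_Z)\geq -a$. Applying this to the image of the section gives $\chi(E)\geq -a$. The hypothesis of (b) passes to quotients of $E$. Hence the last Harder-Narasimhan factor also has $\chi\geq -a$, and so has slope $\geq -a$.
\end{proof}

We fix such an integer $a$ from now on.

\subsection{Duality}
\label{duality}

A sheaf $E\in\Q$ is Cohen-Macaulay of codimension $2$, so
\[\DD(E)=\mathbf{R}\mathcal{H}om(E,\OO_M)[2]\]
is again a sheaf in $\Q$, and $\DD$ is an exact contravariant involution of $\Q$ \cite[Section 1.1]{HL}. A flat family in $\Q$ has locally a free resolution of length $2$, whose dual restricts to a resolution on each fibre. The dual family is therefore flat and commutes with base change, so $\DD$ is an involution of the stack $\Q$.

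The functor $\DD$ sends the class $(\beta,n)$ to $(\beta,-n)$. Semistability can be tested on short exact sequences in $\Q$, so $\DD$ takes $\semi(J)$ to $\semi(-J)$ for any bounded interval $J$. By Serre duality,
\begin{equation}
\label{serre}
h^0(\DD(E))=h^1(E)=h^0(E)-\chi(E).
\end{equation}

\subsection{Behrend functions}
\label{inputs}

Every scheme or stack $X$ has a locally constructible function $\nu_X\colon X\to\Z$, and
\begin{equation}
\label{smooth}
\nu_Y=(-1)^e f^*\nu_X
\end{equation}
whenever $f\colon Y\to X$ is smooth of relative dimension $e$; see \cite{Be} and \cite[Prop.~4.4]{JS}. For a constructible function $\phi$ on a scheme $X$ of finite type, put $\chi(X,\phi)=\sum_k k\,\chi(\phi^{-1}(k))$. Behrend's theorem \cite[Theorem 4.18]{Be} says that if $X$ is projective and has a symmetric obstruction theory, then its virtual class has degree $\chi(X,\nu_X)$.

We abbreviate $\nu_\CC$, and its pullback to the base of any family, to $\nu$. For $E,F\in\CC$ the Euler form $\chi(E,F)$ vanishes by Riemann-Roch. By Serre duality this says that
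\begin{equation}
\label{euler}
\dim\Ext^1(F,E)-\dim\Ext^1(E,F)=\dim\Hom(F,E)-\dim\Hom(E,F).
\end{equation}
The identities of Joyce and Song therefore take the following form. On a projective space of extensions, $\nu$ is evaluated at the middle term.

\begin{thm}[{\cite[Theorem 5.11]{JS}}]
\label{js}
For $E,F\in\CC$ one has $\nu(E\oplus F)=\nu(E)\nu(F)$, and
\begin{multline*}
\chi\big(\PP\Ext^1(F,E),\nu\big)-\chi\big(\PP\Ext^1(E,F),\nu\big)\\
=\big(\dim\Ext^1(F,E)-\dim\Ext^1(E,F)\big)\,\nu(E\oplus F).
\end{multline*}
\end{thm}

\section{Comparison of Behrend functions}
\label{behrend}

Here we show that both kinds of invariant can be computed using the function $\nu$ on $\CC$.

\begin{thm}
\label{compare}
Let $X$ be $\Hilb_M(\beta,n)$ or $\Hilb^\sharp_M(\beta,n)$, and let $p=(E,s)$ be a closed point of $X$. Then $\nu_X(p)=(-1)^n\nu(E)$.
\end{thm}

\begin{proof}
Take an ample divisor which contains the support of $\coker(s)$ and meets the support of $E$ in a finite set. Take a second ample divisor avoiding this set. Their complements $U_1,U_2$ are affine and cover the support of $E$, and $s$ generates $E$ on $U_{12}=U_1\cap U_2$. So, with $r=h^1(E)$, there are functions $g_1,\dots,g_r$ on $U_{12}$ such that the \v{C}ech cocycles $g_js$ give a basis of $H^1(M,E)$. Equivalently, the map
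\begin{equation}
\label{cech}
\begin{gathered}
\Gamma(U_1,E)\oplus\Gamma(U_2,E)\oplus\C^r\longrightarrow\Gamma(U_{12},E),\\
(v_1,v_2,\lambda)\longmapsto v_1-v_2-\textstyle\sum_j\lambda_jg_js,
\end{gathered}
\end{equation}
is surjective with kernel $H^0(M,E)$.

Choose a scheme $S$ with a smooth morphism $S\to\CC$ of relative dimension $e$, a point $y\in S$, and an identification of the sheaf at $y$ with $E$. Let $A$ be an Artinian local $\C$-algebra with residue field $\C$ and maximal ideal $\mathfrak m$. For $t\in\mathfrak m^{\oplus r}$, the unit $1+\sum_jt_jg_j$ is the transition function of a line bundle $L_t$ on $(U_1\cup U_2)\times\Spec A$, trivialized modulo $\mathfrak m$. Tensoring with $L_t$ is an invertible operation on flat deformations of $E$ over $A$.

Define $W(A)$ to be the set of triples consisting of
\begin{itemize}
\item a morphism $\Spec A\to S$ centred at $y$, giving a deformation $E_A$ of $E$;
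\item an element $t\in\mathfrak m^{\oplus r}$;
\item a section of $E_A\otimes L_t$ which lifts $s$.
\end{itemize}
The last item is a pair of lifts $s_i\in\Gamma(U_i,E_A)$ of $s$ such that
\begin{equation}
\label{glue}
s_1-\big(1+\textstyle\sum_jt_jg_j\big)s_2=0\quad\text{on }U_{12}.
\end{equation}
We compute the functor $W$ in two ways.

The $A$-points of $Z=\operatorname{Spf}\widehat\OO_{X,p}[[t_1,\dots,t_r]]$ are the deformations $(F_A,s_A)$ of the pair $(E,s)$, together with an element $t$. Sending such a point to $F_A\otimes L_t^{-1}$ defines a morphism $Z\to\CC$. An isomorphism $F_A\otimes L_t^{-1}\cong E_A$ turns $s_A$ into a section of $E_A\otimes L_t$, and this identifies $W$ with the completion of $Z\times_\CC S$ at the chosen point. Since $S\to\CC$ is smooth, $W$ is pro-represented by a power series ring in $h^1(E)+e$ variables over $\widehat\OO_{X,p}$.

Next consider the projection from $W$ to the completion of $S$ at $y$. Let $A'\to A$ be a small extension with kernel $\C\delta$. Suppose we are given a point of $W(A)$, and an extension of its first component to $\Spec A'$. Lift $t,s_1,s_2$ arbitrarily, which is possible because the $U_i$ are affine. By flatness, the left side of \eqref{glue} is then $\delta z$ for a unique $z\in\Gamma(U_{12},E)$. Changing $(s_1,s_2,t)$ by $\delta(v_1,v_2,\lambda)$ changes $z$ by the image of $(v_1,v_2,\lambda)$ under \eqref{cech}. So lifts satisfying \eqref{glue} exist, and they form a torsor under $H^0(M,E)$. By \cite[Prop.~2.5]{Sch}, the ring pro-representing $W$ is a power series ring in $h^0(E)$ variables over $\widehat\OO_{S,y}$.

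Thus $X\times\mathbb A^{h^1(E)+e}$ and $S\times\mathbb A^{h^0(E)}$ have isomorphic complete local rings at $(p,0)$ and $(y,0)$. By Artin approximation \cite[Cor.~2.6]{Ar}, these points have a common \'etale neighbourhood. Now \eqref{smooth} gives
\[(-1)^{h^1(E)+e}\nu_X(p)=(-1)^{h^0(E)}\nu_S(y)=(-1)^{h^0(E)+e}\nu(E).\qedhere\]
\end{proof}

\section{The Hall algebra}

We recall Joyce's motivic Hall algebra \cite{Jo1} in the form given in \cite{Br2}, together with its integration map. We then prove the identities satisfied by the two moduli spaces of pairs.

\subsection{Definitions}

The group $K(\St/\CC)$ is generated by symbols $[X\to\CC]$ with $X$ a stack of finite type. The symbols are additive for disjoint unions. Two symbols are identified if they are related by a morphism over $\CC$ which is an equivalence on $\C$-points, or if they are Zariski fibrations with the same fibres over a common stack $Y\to\CC$. In particular, a constructible subset of a finite type stack over $\CC$ has a class, obtained by stratifying it.

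The product $[X\to\CC]*[Y\to\CC]$ is the stack parameterizing points of $X\times Y$, with corresponding sheaves $E'$ and $E''$, together with an extension
\[0\longrightarrow E'\longrightarrow E\longrightarrow E''\longrightarrow 0.\]
It maps to $\CC$ by taking $E$. This product is associative, has the zero sheaf as its unit, is linear over $K(\St/\C)$, and is graded by the class $\alpha=(\beta,n)$ \cite[Section 4]{Br2}.

Write $\LL=[\mathbb A^1]$. Extend scalars from $\Z[\LL]$ to $\QQ(\LL)$, and divide by the ideal spanned by the pieces with $d(\beta)>d_0$. We define $\RH$ to be the algebra of formal sums $f=\sum f_{(\beta,n)}$ of homogeneous elements of this quotient, with $n$ bounded below. Let $R$ be the commutative ring of series $\sum r_{\beta,n}x^\beta q^n$ with rational coefficients, over the same classes and truncated in the same way.

In either ring, a sequence tends to zero if the least $n$ occurring in it tends to infinity. If $f$ has no constant term, meaning that $f_{(0,0)}=0$, then $f^k\to0$. Indeed, in a nonzero product of homogeneous pieces of $f$, at most $d_0$ factors have $\beta\neq0$, and the others have $n\geq1$. Hence $e^f$, $\log(1+f)$ and $(1+f)^{-1}$ are defined.

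A homomorphism $w\colon N_1(M)\oplus\Z\to\Z$ gives an automorphism of $\RH$,
\[\tau_w(f)=\sum_\alpha\LL^{w(\alpha)}f_\alpha.\]
We write $\sigma$ for the automorphism given by $w(\beta,n)=n$.

\subsection{Integration}

Let $\Lambda\subset\QQ(\LL)$ be the ring of rational functions with no pole at $\LL=1$. An element of $\RH$ is \emph{regular} if each homogeneous piece is a $\Lambda$-linear combination of symbols $[X\to\CC]$ with $X$ a variety. A finite type stack with trivial stabilizers is an algebraic space, and can be stratified by varieties, so its symbol is regular too.

There is a map $I$ from regular elements to $R$, defined on each homogeneous piece by linearity and the formula
\[I\big(\lambda(\LL)\,[X\to\CC]\big)=\lambda(1)\,\chi(X,\nu)\,x^\beta q^n,\]
where $X$ is a variety parameterizing sheaves of class $(\beta,n)$. To see that it is well defined, recall that the virtual Poincar\'e polynomial extends to a ring homomorphism $\chi_t\colon K(\St/\C)\to\QQ(t)$ with $\chi_t(\LL)=t^2$ \cite[Lemma 3.9]{Br2}. The assignment
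\[[X\to\CC]\longmapsto\sum_kk\,\chi_t\big(\{x\in X:\nu(x)=k\}\big)\]
respects the defining relations, and $I$ is obtained by evaluating it at $t=-1$.

The next result is a case of \cite[Theorems 5.1 and 5.2]{Br2}, whose argument we include for completeness. It is the only place where Theorem \ref{js} is used.

\begin{prop}
\label{poisson}
If $f$ and $g$ are regular, then so are $f*g$ and
\[\{f,g\}=(f*g-g*f)/(\LL-1).\]
Moreover $I(f*g)=I(f)I(g)$ and $I(\{f,g\})=0$.
\end{prop}

\begin{proof}
We may assume that $f$ and $g$ are given by families $E$ and $F$ over varieties $X$ and $Y$. Stratify $X\times Y$ by affine varieties $S$ on which the perfect complexes computing $\Ext^*(F,E)$ and $\Ext^*(E,F)$ are sums of shifted trivial bundles. Let $h$ and $e$ be the ranks of $\Hom(F,E)$ and $\Ext^1(F,E)$ on $S$.

Over $S$, the stack of extensions is the quotient of $S\times\mathbb A^e$ by a trivial action of the additive group $\mathbb A^h$. Separating the split extensions from the others shows that $S$ contributes
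\[\LL^{-h}\big([S\to\CC]+(\LL-1)[P\to\CC]\big)\]
to $f*g$. Here $S$ carries the family $E\oplus F$, and $P=S\times\PP^{e-1}$ carries the universal non-split extension. So $f*g$ is regular, and $I(f*g)=I(f)I(g)$ by the first identity of Theorem \ref{js}.

Define $h',e',P'$ in the same way for $g*f$. Then $S$ contributes the regular element
\[\frac{\LL^{-h}-\LL^{-h'}}{\LL-1}\,[S\to\CC]+\LL^{-h}[P\to\CC]-\LL^{-h'}[P'\to\CC]\]
to $\{f,g\}$. Integrate first along the fibres of $P$ and $P'$ over $S$, using the second identity of Theorem \ref{js}. The resulting coefficient is $(h'-h+e-e')\,\chi(S,\nu)$, which is zero by \eqref{euler}.
\end{proof}

The schemes $\Hilb_M(\beta,n)$ and $\Hilb^\sharp_M(\beta,n)$ map to $\CC$ by forgetting the section. By Lemma \ref{bound}(b), summing over classes gives regular elements $\HH$ and $\HH^\sharp$ of $\RH$. Behrend's theorem and Theorem \ref{compare} show that
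\begin{equation}
\label{series}
I(\HH)=\sum_\beta\DT_\beta(-q)\,x^\beta,\qquad I(\HH^\sharp)=\sum_\beta\PT_\beta(-q)\,x^\beta.
\end{equation}

\subsection{Hall algebra identities}

Let $J$ be an interval which is bounded below. We write $1_J\in\RH$ for the class of $\semi(J)$, and $1_\mu$ when $J=\{\mu\}$. These elements have constant term $1$, so they are invertible.

Let $1_J^\OO$ be the class of the stack of pairs $(E,s)$ with $E\in\semi(J)$ and $s\in H^0(M,E)$ arbitrary. Over a reduced stratum on which the class of $E$ and $h^0(E)$ are constant, this stack is a vector bundle, by cohomology and base change. Therefore
\begin{equation}
\label{sections}
1_J^\OO=\sum_{r\geq0}\LL^r\,\big[\{E\in\semi(J):h^0(E)=r\}\to\CC\big].
\end{equation}
The next two lemmas are truncated forms of identities in \cite{Re1,ER,Br1}.

\begin{lemma}
\label{hn}
Suppose $J$ is the disjoint union of intervals $J'$ and $J''$, with $J'$ lying above $J''$. Then $1_J=1_{J'}*1_{J''}$. If also $J'\subset(a,\infty]$, then
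\[1^\OO_J=\sigma(1_{J'})*1^\OO_{J''}.\]
\end{lemma}

\begin{proof}
Each $E\in\semi(J)$ has a unique subsheaf $E'\in\semi(J')$ with quotient $E''\in\semi(J'')$. So the stack defining $1_{J'}*1_{J''}$ maps to $\semi(J)$ by an equivalence on $\C$-points. If $J'\subset(a,\infty]$, then $H^1(M,E')=0$ by Lemma \ref{bound}(a), and hence $h^0(E)=\chi(E')+h^0(E'')$. The second formula now follows from \eqref{sections}.
\end{proof}

\begin{lemma}
\label{image}
One has
\[1^\OO_{[-a,\infty]}=\HH*1_{[-a,\infty]},\qquad 1^\OO_{[-a,\infty)}=\HH^\sharp*1_{[-a,\infty)}.\]
\end{lemma}

\begin{proof}
Let $J$ be the interval in question. The product parameterizes sheaves $E$ with a subsheaf $E'$ and a section $s$ of $E'$, such that $E/E'\in\semi(J)$, and $(E',s)$ is a surjection in the first case and a stable pair in the second. By Lemma \ref{bound}(b) we have $E'\in\semi(J)$, so $E\in\semi(J)$. Forgetting $E'$ thus gives a morphism to the stack defining $1^\OO_J$.

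This morphism is an equivalence on $\C$-points, because each $(E,s)$ with $E\in\semi(J)$ admits exactly one such $E'$. In the first case it must be the image of $s$. In the second case it must be the preimage in $E$ of the largest zero-dimensional subsheaf of $\coker(s)$. In both cases $E/E'$ does lie in $\semi(J)$, since it is a quotient of $E$, and in the second case it lies in $\Q$.
\end{proof}

\section{The no-pole theorem}
\label{poles}

This section contains the main simplification. One formal lemma serves both to prove the no-pole theorem and to apply it.

\subsection{Twisted conjugation}

\begin{lemma}
\label{conj}
Suppose $\epsilon\in\RH$ has no constant term and $\eta=(\LL-1)\epsilon$ is regular. Then for any $w$ and any regular $f$, the element $\tau_w(e^\epsilon)*f*e^{-\epsilon}$ is regular, and
\[I\big(\tau_w(e^\epsilon)*f*e^{-\epsilon}\big)=\exp\Big(\sum_\alpha w(\alpha)I(\eta_\alpha)\Big)\cdot I(f).\]
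\end{lemma}

\begin{proof}
Put $\Theta(f)=\tau_w(\epsilon)*f-f*\epsilon$. Left and right multiplications commute, so the element in question is $\sum_{k\geq0}\Theta^k(f)/k!$. Now
\[\Theta(f)=\xi*f+\{\eta,f\},\qquad\text{where}\quad \xi=\sum_\alpha\frac{\LL^{w(\alpha)}-1}{\LL-1}\,\eta_\alpha.\]
The element $\xi$ is regular, with $I(\xi)=\sum_\alpha w(\alpha)I(\eta_\alpha)$. By Proposition \ref{poisson}, the operator $\Theta$ preserves regular elements and multiplies their integrals by $I(\xi)$.
\end{proof}

\subsection{Framed semistable sheaves}

\begin{thm}
\label{nopole}
For each $\mu\in\QQ\cup\{\infty\}$ the element $\eta_\mu=(\LL-1)\log(1_\mu)$ is regular.
\end{thm}

\begin{proof}
Choose an integer $m$ with $\mu+m>a$, and put $w(\beta,n)=n+m\,d(\beta)$. We call this the weight of the class. A nonzero sheaf $E\in\semi(\mu)$ of degree $\leq d_0$ has positive weight, and by Lemma \ref{bound}(a) its weight equals $h^0(E(m))$. As in \eqref{sections}, the stack of pairs
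\[\big(E\in\semi(\mu),\ s\colon\OO_M(-m)\to E\big)\]
therefore has class $\tau_w(1_\mu)$.

Call such a pair stable if $s$ factors through no proper subobject of $E$ in the abelian category $\semi(\mu)$. In each class, the unstable pairs are the image of the finite type stack of such factorizations. So the stable pairs form a constructible set, and define an element $\F\in\RH$. If $\phi$ is an automorphism of a stable pair, then $s$ factors through $\ker(\phi-1)\in\semi(\mu)$, and so $\phi=1$. Hence $\F$ is regular.

For any pair $(E,s)$ there is a unique subobject $E'\subset E$ in $\semi(\mu)$ such that $s$ factors through $E'$ and $(E',s)$ is stable. It is the intersection of all the subobjects through which $s$ factors. As in Lemma \ref{image}, this gives $\tau_w(1_\mu)=\F*1_\mu$. With $\epsilon=\log(1_\mu)$ we obtain
\[\F=\tau_w(e^\epsilon)*e^{-\epsilon}.\]

Decompose $\epsilon=\sum_{k\geq1}\epsilon_k$ by weight. Suppose inductively that $(\LL-1)\epsilon_j$ is regular for all $j<k$, and put $\epsilon'=\sum_{j<k}\epsilon_j$. By Lemma \ref{conj} with $f=1$, the element
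\[\F'=\tau_w(e^{\epsilon'})*e^{-\epsilon'}\]
is regular. Modulo terms of weight $>k$ we have $e^{\pm\epsilon}=e^{\pm\epsilon'}\pm\epsilon_k$. So the weight $k$ part of the regular element $\F-\F'$ is $(\LL^k-1)\epsilon_k$. Since $1+\LL+\dots+\LL^{k-1}$ is a unit in $\Lambda$, it follows that $(\LL-1)\epsilon_k$ is regular.
\end{proof}

We can now define rational numbers $c_{\beta,n}$ by
\[I(\eta_\mu)=\sum c_{\beta,n}\,x^\beta q^n,\]
where the sum is over the nonzero classes of slope $\mu$. Up to sign these are the invariants of \cite{JS}, although we shall not need this.

\section{The DT/PT correspondence}

We now deduce Theorem \ref{main}(a). Split the interval $[-a,\infty]$ into $\{\infty\}$ and $[-a,\infty)$. Lemmas \ref{hn} and \ref{image} give
\begin{align*}
\HH*1_\infty*1_{[-a,\infty)}&=1^\OO_{[-a,\infty]}=\sigma(1_\infty)*1^\OO_{[-a,\infty)}\\
&=\sigma(1_\infty)*\HH^\sharp*1_{[-a,\infty)}.
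\end{align*}
Cancelling the invertible factor on the right, we find
\[\HH=\sigma(1_\infty)*\HH^\sharp*1_\infty^{-1}.\]
By Theorem \ref{nopole} we may apply Lemma \ref{conj} with $\epsilon=\log(1_\infty)$. In view of \eqref{series}, the coefficient of $x^\beta$ in the resulting formula is
\[\DT_\beta(-q)=\exp\Big(\sum_{n>0}n\,c_{0,n}\,q^n\Big)\cdot\PT_\beta(-q).\]
The case $\beta=0$ shows that the exponential equals $\DT_0(-q)$. This proves part (a).

\section{Rationality}
\label{rational}

For part (b) we factor the stable pair series into an exponential with periodic coefficients and a symmetric Laurent polynomial.

\subsection{The product formula}

Let $\RH_\Q\subset\RH$ be the subalgebra of finite linear combinations of symbols which factor through $\Q$. It contains $1_J$ and $1^\OO_J$ for all bounded intervals $J$. Nonzero sheaves in $\Q$ have positive degree, so the elements of $\RH_\Q$ with no constant term are nilpotent. Thus the series for $e^f$, $\log(1+f)$ and $(1+f)^{-1}$ are finite and stay within $\RH_\Q$.

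The involution $\DD$ of Section \ref{duality} reverses short exact sequences, so it induces an anti-involution of $\RH_\Q$. It satisfies
\[\DD\sigma=\sigma^{-1}\DD,\qquad \DD(1_J)=1_{-J}.\]
Being an automorphism of the open substack $\Q$, it also preserves $\nu$. So for regular $f\in\RH_\Q$, the element $\DD(f)$ is regular and
\begin{equation}
\label{flip}
I(\DD(f))=I(f)\big|_{q\mapsto q^{-1}}.
\end{equation}

\begin{thm}
\label{product}
There are Laurent polynomials $L_\beta(q)=L_\beta(q^{-1})$ such that, in the ring $R$,
\[\sum_\beta\PT_\beta(-q)\,x^\beta=\exp\Big(\sum_{\beta\neq0}\ \sum_{n>0}n\,c_{\beta,n}\,x^\beta q^n\Big)\cdot\sum_\beta L_\beta(q)\,x^\beta.\]
\end{thm}

\begin{proof}
We share the sheaves of slope $0$ equally between the positive and negative slopes. Put $1_0^{1/2}=\exp(\frac12\log 1_0)$, an element fixed by $\DD$, and define
\[B=1_{(0,a]}*1_0^{1/2}\in\RH_\Q,\qquad U=1_{(a,\infty)}*B,\qquad \G=\sigma(U)^{-1}*\HH^\sharp*U.\]
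By Lemma \ref{hn} we have $1_{[-a,\infty)}=U*\DD(B)$. So Lemmas \ref{image} and \ref{hn} give
\[\HH^\sharp*U*\DD(B)=1^\OO_{[-a,\infty)}=\sigma(1_{(a,\infty)})*1^\OO_{[-a,a]},\]
which rearranges to
\begin{equation}
\label{finite}
\G=\sigma(B)^{-1}*1^\OO_{[-a,a]}*\DD(B)^{-1}.
\end{equation}
In particular $\G$ lies in $\RH_\Q$, so it has only finitely many homogeneous pieces.

The anti-involution $\sigma\DD$ exchanges $\sigma(B)$ and $\DD(B)$. It also fixes $1^\OO_{[-a,a]}$. Indeed, it replaces the coefficient $\LL^{h^0(E)}$ in \eqref{sections} by $\LL^{\chi(E)+h^0(\DD(E))}$, and these are equal by \eqref{serre}. Hence \eqref{finite} shows that
\begin{equation}
\label{selfdual}
\sigma\DD(\G)=\G.
\end{equation}

It remains to integrate $\G$. For $b>a$ put $U_b=1_{(0,b]}*1_0^{1/2}$. Slopes have denominator at most $d_0$, so by Lemma \ref{hn} the element $1_{(0,b]}$ is a finite product of elements $1_\mu$. By Theorem \ref{nopole}, we may apply Lemma \ref{conj} with $\epsilon=-\log1_\mu$ for each factor in turn, and then with $\epsilon=-\frac12\log1_0$. The last step leaves the integral unchanged, since $n=0$ in slope $0$. Thus $\G_b=\sigma(U_b)^{-1}*\HH^\sharp*U_b$ is regular, and
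\[I(\G_b)=\exp\Big(-\sum_{0<n\leq b\,d(\beta)}n\,c_{\beta,n}\,x^\beta q^n\Big)\cdot I(\HH^\sharp).\]

The elements $U$ and $U_b$ involve only classes with $n\geq0$, and they agree in classes with $n\leq b$. The same is then true of their inverses. Since $\HH^\sharp$ involves only classes with $n\geq-a$, the elements $\G$ and $\G_b$ agree in classes with $n\leq b-a$. As $b$ is arbitrary, $\G$ is regular and
\[I(\HH^\sharp)=\exp\Big(\sum_{\beta\neq0}\ \sum_{n>0}n\,c_{\beta,n}\,x^\beta q^n\Big)\cdot I(\G).\]
Write $I(\G)=\sum L_\beta(q)x^\beta$. Each $L_\beta$ is a Laurent polynomial by \eqref{finite}. It is symmetric by \eqref{flip} and \eqref{selfdual}, because $\sigma$ does not change integrals. The theorem now follows from \eqref{series}.
\end{proof}

\subsection{The exponential factor}

\begin{lemma}
\label{periodic}
For each effective class $\beta\neq0$ of degree $\leq d_0$, the series $\sum_{n>0}n\,c_{\beta,n}\,q^n$ is the expansion of a rational function invariant under $q\mapsto q^{-1}$.
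\end{lemma}

\begin{proof}
Write $d=d(\beta)$ and $c_n=c_{\beta,n}$. Tensoring with $\OO_M(1)$ is an automorphism of $\CC$ which preserves exact sequences. It therefore preserves $\nu$ and takes $\eta_\mu$ to $\eta_{\mu+1}$, so $c_{n+d}=c_n$. Likewise $\DD(\eta_\mu)=\eta_{-\mu}$, so $c_{-n}=c_n$ by \eqref{flip}. By periodicity,
\[\phi(q):=\frac{c_0}{2}+\sum_{n>0}c_nq^n=\frac{\frac12c_0(1+q^d)+\sum_{0<r<d}c_rq^r}{1-q^d}.\]
Since $c_{d-r}=c_r$, this rational function satisfies $\phi(q^{-1})=-\phi(q)$. The series in the statement is $q\phi'(q)$, which is therefore invariant.
\end{proof}

Taking the coefficient of $x^\beta$ in Theorem \ref{product} expresses $\PT_\beta(-q)$ as a polynomial, with rational coefficients, in finitely many of the Laurent polynomials $L_{\beta'}(q)$ and the series of Lemma \ref{periodic}. So $\PT_\beta(-q)$ is the expansion of a rational function invariant under $q\mapsto q^{-1}$, and the same holds for $\PT_\beta(q)$. Since $d_0$ was arbitrary, this completes the proof of Theorem \ref{main}. \qed

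\end{document}
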